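\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}


\title[The exponents of the $Y$-system]{The exponents of the $Y$-system\\ for pairs of Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

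\begin{abstract}
By Keller's theorem, the time evolution of the $Y$-system of two Dynkin
diagrams has order dividing the sum $h+h'$ of their Coxeter numbers. We
determine its conjugacy class: on positive solutions, it is a rotation with
eigenvalues $\exp(2\pi\sqrt{-1}\,(m+m')/(h+h'))$, where $m$ and $m'$ run
through the exponents of the two diagrams. We prove this for all pairs
except the ten in which both diagrams are of type $E$ or $F$. For these,
we obtain the integers $m+m'$ modulo $\gcd(h,h')$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periods and exponents}
Let $\Delta$ and $\Delta'$ be Dynkin diagrams with Coxeter numbers $h$ and
$h'$. Two steps of their $Y$-system define a birational transformation
$\phi$. The identity $\phi^{h+h'}=1$, which originates in conjectures of
Zamolodchikov \cite{Zamolodchikov} and Ravanini--Tateo--Valleriani
\cite{RTV}, was established by Fomin--Zelevinsky \cite{FZ03} for
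$\Delta'=A_1$ and by Keller \cite{Keller} for all pairs. It has since been
refined to a half-periodicity \cite{IIKNS} and extended to other bipartite
systems \cite{GP} \cite{Chin}.

These results concern the order of $\phi$. Now a Coxeter element has not
only an order but also exponents, and so has $\phi$: it fixes a unique
positive solution, and its derivative there has eigenvalues
$\exp(2\pi\sqrt{-1}\,k/(h+h'))$ with integers $0<k<h+h'$. Following Mizuno
\cite{Mizuno20}, we call these integers the {\em exponents of $\phi$}.
They were computed
\begin{itemize}
\item for $(A_r,A_1)$ and $(A_1,A_r)$ by Mizuno \cite{Mizuno20}, whose
general conjecture includes the pairs $(\Delta,A_r)$ with $\Delta$ simply laced;
\item for $(D_r,A_1)$ by Takenaka \cite{Takenaka};
\item for $(\Delta,A_1)$ by de Saint Germain--Lu \cite{SGL}, who found the
degrees of the Weyl group.
\end{itemize}

In this article, we show that {\em the exponents of $\phi$ are the sums of
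an exponent of $\Delta$ and an exponent of $\Delta'$}, provided that one of
the two diagrams is of type $A$, $B$, $C$, $D$ or $G_2$. The other diagram
is arbitrary. The exponents determine $\phi$ up to real analytic conjugacy
on the space of positive solutions. Hence the bound $2(h+h')$ for the period
is replaced by the list of all periods of positive solutions, together with
the dimension of the family of solutions of each period.

The pairs we have chiefly in view are those without a factor of type $A$,
such as $(D_r,D_s)$ or $(E_8,D_r)$. They lie outside Mizuno's conjecture and
outside the models by configurations of flags \cite{ShenWeng}
\cite{Mizuno26}, and we know of no earlier formula for their exponents.
The shape of the answer is suggested by the singularities which
Cecotti--Neitzke--Vafa \cite{CNV} attach to pairs of diagrams, but these play
no role in the proof.

We fall short of a theorem for all pairs. For the ten unordered pairs with
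both members in $\{E_6,E_7,E_8,F_4\}$, we prove the formula only modulo
$\gcd(h,h')$, which is at least $6$ in these cases.

\subsection{On the proof}
We take periodicity and half-periodicity as input, and we never compute the
fixed point. The linearized system is self-adjoint for an indefinite scalar
product. As in Krein's theory \cite{GLR}, its eigenvalues can therefore be
located through the index of a quadratic form depending on a frequency.

We have two pieces of information on this index. First, deleting a vertex of
$\Delta'$ increases the fixed point, which gives a lower bound at each
frequency. Second, by Bott's iteration argument \cite{Bott}, the sum of the
indices over all admissible frequencies is the index of a periodic problem.
Since every solution is periodic, this index is the same for all solutions,
and we evaluate it in a tropical limit. There the system behaves like a
Coxeter element of $\Delta$ for $h$ steps and like one of $\Delta'$ for $h'$
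steps, a phenomenon known from Nakanishi's work \cite{Nakanishi}. In the
classical series, the lower bounds add up exactly to the total, so that each
of them is an equality.

\subsection{Contents}
Section~\ref{s:theorem} contains the theorem and the plan of its proof. In
section~\ref{s:linearization}, we pass to a matrix $M$. We introduce the
quadratic forms in section~\ref{s:forms}, prove the sum rule in
section~\ref{s:sum-rule} and carry out the induction in
section~\ref{s:classical}. Section~\ref{s:exceptional} deals with the
exceptional diagrams.

\section{The theorem}
\label{s:theorem}

\subsection{Statement}
Let $I$ and $I'$ be the vertex sets of $\Delta$ and $\Delta'$, and let
$A=2-C$ and $A'=2-C'$, where $C$ and $C'$ are the Cartan matrices. Put
\[
V=I\times I',\qquad N=|V|,\qquad n=h+h'.
\]
We also write $A$ and $A'$ for the commuting operators $A\ten 1$ and
$1\ten A'$ on $\R^V=\R^I\ten\R^{I'}$. The $Y$-system of \cite{Keller} is
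\[
Y_{i,i',t-1}\,Y_{i,i',t+1}=\prod_{j\in I}(1+Y_{j,i',t})^{a_{ij}}
\prod_{j'\in I'}(1+Y_{i,j',t}^{-1})^{-a'_{i'j'}} .
\]
We consider positive solutions and put $y=\log Y$. With the function
$u(y)=\log(1+e^y)$ applied coordinatewise, the system becomes
\begin{equation}\label{eq:Y}
y(t+1)+y(t-1)=A\,u(y(t))-A'\,u(-y(t)),\qquad y(t)\in\R^V.
\end{equation}
The substitution $y\mapsto -y$ exchanges the roles of $\Delta$ and $\Delta'$.

Choose bipartite colourings $c:I\to\Z/2$ and $c':I'\to\Z/2$. Call a {\em site}
$(i,i',t)$ even or odd according to the parity of $c(i)+c'(i')+t$. The system
splits into an even and an odd part, which are exchanged by the shift in $t$.
Let $\cy$ be the space of positive solutions of the even part. The values of
$y$ at $t=-1$ and $t=0$ identify it with $\R^N$. Let $\phi:\cy\to\cy$ be the
shift of $t$ by $2$. Keller's theorem states that $\phi^n=1$.

We denote by $m_i$ and $m'_j$ the exponents of the Weyl groups of $\Delta$
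and $\Delta'$, listed with multiplicities.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[a)] There is a real analytic diffeomorphism $\cy\to\R^N$ which
conjugates $\phi$ into an orthogonal transformation. Its eigenvalues are
$\exp(2\pi\sqrt{-1}\,k_l/n)$, $1\leq l\leq N$, with integers $0<k_l<n$.
\item[b)] If at least one of $\Delta$ and $\Delta'$ is of type $A$, $B$, $C$,
$D$ or $G_2$, the family of the $k_l$ coincides, up to order, with the family
of the sums $m_i+m'_j$.
\item[c)] For every pair, these two families coincide modulo $\gcd(h,h')$.
\end{itemize}
\end{theorem}

Part b) is the main result. Part a) is a soft consequence of convexity, and
serves to turn b) into a statement on all positive solutions:

\begin{corollary}
Under the hypothesis of b), the solutions in $\cy$ of period dividing $2p$
form a submanifold diffeomorphic to $\R^{D(p)}$, where
\[
D(p)=\#\{(i,j)\;|\; n \mbox{ divides } p\,(m_i+m'_j)\}.
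\]
There is a solution of minimal period $2p$ iff $p$ is the least common multiple
of a (possibly empty) subset of the numbers $n/\gcd(n,m_i+m'_j)$.
\end{corollary}

Indeed, both assertions are clear for the orthogonal transformation.

\begin{example}
For $(E_8,D_4)$, we have $n=36$. The minimal periods which occur in $\cy$ are
$2,4,6,12,18,36$. The solutions whose period divides these numbers form spaces
of dimensions $0,2,4,8,16,32$, respectively.
\end{example}

\begin{remark}
Let $\Delta$ be simply laced of rank $r$ and $\Delta'=A_{\ell-1}$. Put
$\zeta=\exp(2\pi\sqrt{-1}/n)$. In this case, Conjecture~3.8 of \cite{Mizuno20}
predicts the characteristic polynomial
\[
\Bigl(\frac{z^n-1}{z-1}\Bigr)^{r}\prod_{\alpha}(z-\zeta^{\operatorname{ht}\alpha})^{-1},
\]
where $\alpha$ runs through the roots. There are $\#\{i\,|\,m_i\geq k\}$ roots of
height $k>0$ \cite{Kostant}. So $\zeta^k$ has multiplicity
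$\#\{i\,|\,k-\ell<m_i<k\}$ in this polynomial, and the prediction is equivalent
to b) for these pairs.
\end{remark}

\subsection{Plan of the proof}
\mbox{}

\smallskip\noindent
{\em Step 1.} The map $\phi$ is conjugate to its derivative at the constant
solution. The numbers $2\cos(\pi k_l/n)$ are the eigenvalues of an
$N\times N$-matrix $M$ (section~\ref{s:linearization}).

\smallskip\noindent
{\em Step 2.} These eigenvalues are the jumps of an index function $\iota$,
which can be bounded below by deleting a vertex of $\Delta'$
(section~\ref{s:forms}).

\smallskip\noindent
{\em Step 3.} The sum of the values of $\iota$ at the admissible frequencies is
the one predicted by the theorem (section~\ref{s:sum-rule}).

\smallskip\noindent
{\em Step 4.} If $\Delta'$ is classical, steps 2 and 3 determine $\iota$ by
induction on the rank (section~\ref{s:classical}).

\smallskip\noindent
{\em Step 5.} Triality reduces $G_2$ to $D_4$, and a tropical solution of short
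period yields the congruence c) (section~\ref{s:exceptional}).

\section{Linearization}
\label{s:linearization}

\subsection{Half-periodicity}\label{ss:half}
Let $\nu$ be the involution of $I$ induced by $-w_0$, where $w_0$ is the longest
element of the Weyl group. It is non trivial precisely for $A_r$ with $r\geq 2$,
for $D_r$ with $r$ odd, and for $E_6$. Define $\nu'$ similarly. Every solution of
\eqref{eq:Y} satisfies
\begin{equation}\label{eq:half}
y(t+n)=\nu\nu'\,y(t).
\end{equation}
For simply laced diagrams, this is proved in section~4 of \cite{IIKNS}. The other
cases follow by folding, as in section~9 of \cite{Keller}. Namely, the solutions
for $B_r$, $C_r$, $F_4$, $G_2$ are the solutions for a simply laced diagram with
the same Coxeter number which are invariant under a group of diagram
automorphisms, and this group contains the involution $\nu$ of that diagram.

We give $\R^I$ a scalar product for which the coordinate vectors are orthogonal
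and $A$ is self-adjoint, likewise $\R^{I'}$, and we use the product on $\R^V$.
The eigenvalues of $A$ on $\R^I$ are the $2\cos(\pi m_i/h)$. The involution $\nu$
acts on the eigenspace of the exponent $m$ by $(-1)^{m-1}$, as one sees by
inspecting $A_r$, $D_r$ and $E_6$ (in the other types, all exponents are odd).
Let $\xi\in\R^V$ be the tensor product of positive eigenvectors of $A$ and $A'$.
It is invariant under diagram automorphisms, and
\[
A\xi=2\cos(\pi/h)\,\xi,\qquad A'\xi=2\cos(\pi/h')\,\xi.
\]

Along a solution $y$, the linearized system is
\begin{equation}\label{eq:lin}
\eta(t+1)+\eta(t-1)=M(t)\,\eta(t),\qquad M(t)=Af(t)+A'(1-f(t)),
\end{equation}
where $f(t)$ is the diagonal matrix with entries $Y/(1+Y)$ at time $t$. Each
solution of \eqref{eq:lin} is the derivative of a family of solutions of
\eqref{eq:Y}. Therefore
\begin{equation}\label{eq:half-lin}
\eta(t+n)=\nu\nu'\,\eta(t).
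\end{equation}

\begin{proposition}\label{prop:global}
The map $\phi$ has a fixed point in $\cy$ and is real analytically conjugate to its
derivative at this point.
\end{proposition}

The convexity used below is the one by which Ishibashi \cite{Ishibashi}, following
Kerckhoff, obtains fixed points of finite groups of cluster transformations.

\begin{proof}
Suppose first that both diagrams are simply laced. Put
\[
\Psi=\sum \xi_v\log\bigl((1+Y_{v,t})(1+Y_{v,t}^{-1})\bigr),
\]
the sum being over the even sites $(v,t)$ with $0\leq t<2n$. This function on
$\cy$ is proper, bounded below and $\phi$-invariant.

By section~3.4 of \cite{Keller}, the even sites index the mutations of the
bipartite sequence on the square product quiver. The variable mutated at $(v,t)$
is $Y_{v,t}^{\pm1}$, and there are $(A+A')_{vw}$ arrows between $v$ and $w$ at
that moment. The logarithms $x_v$ of the $Y$-variables of the initial seed are
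linear coordinates on $\cy$. Let $F_{v,t+1}$ be the $F$-polynomial created at
$(v,t)$. The two terms of its exchange relation have ratio $Y_{v,t}^{\pm1}$
(section~4.1 of \cite{Keller}, \cite{FZ07}). Hence
\[
(1+Y_{v,t})(1+Y_{v,t}^{-1})
=e^{l(x)}\,(F_{v,t-1}F_{v,t+1})^2\prod_w F_{w,t}^{-(A+A')_{vw}}
\]
for a linear form $l$. Periodicity of the $Y$-seeds implies that of the
$F$-polynomials (Theorem~5.1 of \cite{IIKKN}). So, up to a linear form, $\Psi$ equals
\[
\bigl(4-2\cos(\pi/h)-2\cos(\pi/h')\bigr)\sum\xi_v\log F_{v,t},
\]
summed over the odd sites of one period. The $F$-polynomials have positive
coefficients \cite{LS}, so each $\log F_{v,t}$ is convex in $x$. For each $v$, the
polynomial $1+e^{x_v}$ occurs: it is created by the first step forwards or
backwards. Thus the Hessian of $\Psi$ is positive definite. For non simply laced
diagrams, we restrict $\Psi$ to the linear subspace of invariant solutions.

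It follows that $\Psi$ has a single critical point $o$, a non degenerate minimum,
and that $\phi(o)=o$. Take $o$ as the origin and let $J=d\phi_o$. The map
$\chi_0=\frac1n\sum_{j<n}J^{-j}\phi^j$ is a chart near $o$, and $\chi_0\phi=J\chi_0$.
The Euler vector field of this chart increases $\Psi$ strictly on a punctured
neighbourhood of $o$. Glue it to the gradient of $\Psi$ for an invariant metric,
and rescale away from $o$. We obtain a complete invariant vector field which
increases $\Psi$ strictly outside $o$. Its flow $\Phi_s$ takes each point to $o$ as
$s\to-\infty$. The formula $\chi(x)=e^s\chi_0(\Phi_{-s}x)$, for large $s$, then
defines a smooth diffeomorphism onto $\R^N$ with $\chi\phi=J\chi$.

In the strong $C^1$-topology, diffeomorphisms form an open set and analytic maps
a dense set (Chapter~2 of \cite{Hirsch}). For $\tilde\chi$ analytic and close
enough to $\chi$, the map $\frac1n\sum_{j<n}J^{-j}\tilde\chi\phi^j$ is an analytic
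conjugacy.
\end{proof}

\subsection{Constant solutions}\label{ss:constant}
A fixed point of $\phi$ is the same as a constant solution $y\in\R^V$ of
\eqref{eq:Y}. Its uniqueness is known \cite{NahmKeegan}. We will need the
following stronger comparison.

\begin{lemma}\label{lemma:comparison}
The constant solution $y$ is unique. Let $\Delta''$ be a full subdiagram of
$\Delta'$ with vertex set $I''\neq I'$, and let $y''$ be the constant solution for
$(\Delta,\Delta'')$. Then $y<y''$ at every vertex of $I\times I''$.
\end{lemma}

\begin{proof}
Let $G$ be a diagonal matrix with entries in $[0,1]$. The non negative matrix
$GA+(1-G)A'$ takes $\xi$ to a vector $<2\xi$. So this matrix and its adjoint
$AG+A'(1-G)$ have spectral radius $<2$. The same holds with $A''$ in place of $A'$.

Put $\delta=y''-y$ on $I\times I''$. By the mean value theorem, we have
$u(y'')-u(y)=G\delta$, where $G$ has entries in $(0,1)$. Since $u(-y)=u(y)-y$,
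subtracting the two equations gives
\[
2\delta=\bigl(AG+A''(1-G)\bigr)\delta+z,\qquad
z_{i,i'}=\sum_{j'\notin I''}a'_{i'j'}\,u(-y_{i,j'}).
\]
We solve by the geometric series. We have $z\geq0$, and $z$ is non zero on each
connected component of $\Delta\times\Delta''$. Hence $\delta>0$. With $I''=I'$, we
have $z=0$ and obtain uniqueness.
\end{proof}

From now on, $Y$, $f$ and $M$ without argument are the matrices of the constant
solution. Thus $Y$ is diagonal, $f=Y(1+Y)^{-1}$ and $M=Af+A'(1-f)$. By uniqueness,
they commute with the diagram automorphisms.

\begin{lemma}\label{lemma:M}
The matrix $M$ is diagonalizable. Its eigenvalues are $2\cos(\pi k_l/n)$ with
integers $0<k_l<n$, and those of $d\phi_o$ are the $\exp(2\pi\sqrt{-1}\,k_l/n)$.
\end{lemma}

\begin{proof}
Let $S$ be the shift on the space of solutions of \eqref{eq:lin}. We have
$S^{2n}=1$, and $S+S^{-1}$ acts on the initial data by $M\oplus M$. As the spectral
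radius of $M$ is $<2$, the assertions on $M$ follow, and $S$ has the eigenvalues
$\exp(\pm\pi\sqrt{-1}\,k_l/n)$. Since $S$ exchanges the even and the odd part, $S^2$
is conjugate to $d\phi_o\oplus d\phi_o$. Finally, the bipartite colouring conjugates
$M$ into $-M$, so the family of the $k_l$ is stable under $k\mapsto n-k$.
\end{proof}

Together with Proposition~\ref{prop:global}, this proves part a) of the theorem.

\section{Two quadratic forms}
\label{s:forms}

\subsection{Blocks and modes}\label{ss:blocks}
In sections \ref{s:forms} to \ref{s:classical}, the diagram $\Delta$ is arbitrary
and $\Delta'$ belongs to one of the series $A_r$, $B_r$, $C_r$ ($r\geq1$) or $D_r$
($r\geq2$). Here $B_1=C_1=A_1$ and $D_3=A_3$. The diagram $D_2$ consists of two
copies of $A_1$; it has $h'=2$ and $\nu'=1$, and the facts above apply to each copy.
Put $d=1$ in the series $A$ and $d=2$ in the other three. Let $\Delta''\subset\Delta'$
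be the preceding member of the series, or the empty diagram if $\Delta'$ is the
first one. Put $h''=h'-d$. If $\Delta''$ is not empty, this is its Coxeter number.

In the series $D$, let $\sigma$ be the exchange of the two vertices of the fork. In
the other series, put $\sigma=1$. A {\em block} is a subspace $W=U\ten U'$, where
$U\subset\R^I$ is an eigenspace of $\nu$ and $U'\subset\R^{I'}$ is an eigenspace of
$\sigma$. The blocks are stable under $A$, $A'$ and $f$, and their sum is $\R^V$.
The exponents $m'$ belonging to $U'$ are simple. They are
\begin{itemize}
\item all integers $0<m'<h'$ in the series $A$;
\item the odd integers $0<m'<h'$ if $d=2$ and $\sigma=1$ on $U'$;
\item the single integer $h'/2$ if $\sigma=-1$ on $U'$; we then call $W$ a {\em fork block}.
\end{itemize}
The space $W''=W\cap\R^{I\times I''}$ is zero or a block of the same kind for
$(\Delta,\Delta'')$. Symbols with two primes refer to $W''$. The indices and counting
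functions defined below are zero if $W''=0$.

Fix a block $W$. A {\em mode} is a pair $(m,m')$ of exponents belonging to $U$ and
$U'$, where $m$ is counted with multiplicity. The modes index an orthogonal basis of
$W$ on which $A$ and $A'$ act by $a=2\cos(\pi m/h)$ and $a'=2\cos(\pi m'/h')$. Put
\[
\mu=\frac{m+m'}{n}.
\]
The mode is {\em regular} if $a\neq a'$. In this case, $\mu$ lies strictly between
$m/h$ and $m'/h'$. Otherwise, these three numbers are equal.

All the sums $m+m'$ lie in one class $K=\eps+d\,\Z$, where we take $\eps=0$ if $d=1$.
If $d=2$, then $\nu\nu'$ acts on $W$ by $(-1)^\eps$. Put $L=2n/d$. By
\eqref{eq:half-lin}, the solutions of \eqref{eq:lin} with values in $W$ satisfy
\begin{equation}\label{eq:bc}
\eta(t+L)=(-1)^\eps\,\eta(t).
\end{equation}
In particular, the eigenvalues of $M$ on $W$ are of the form $2\cos(\pi k/n)$ with
$k\in K$ and $0<k<n$.

\subsection{The first form}\label{ss:first}
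Put $B=A-A'$ and $R=B(W)$. This space is spanned by the regular modes, and $B$ is
invertible on it. Since $M=A'+Bf$, the matrix $M$ preserves $R$ and acts on $W/R$ as
$A'$ does. So the non regular modes contribute the eigenvalues $2\cos\pi\mu$, as
required, and it remains to study $M$ on $R$.

For $\theta\in[0,1]$, put $\lambda=2\cos\pi\theta$, $P=\lambda-A$ and $P'=\lambda-A'$.
Consider the quadratic form
\[
\fh_\theta(\eta)=\la\eta,B^{-1}(\lambda-M)\eta\ra
=\la\eta,B^{-1}P\eta\ra+\la\eta,(1-f)\eta\ra,\qquad\eta\in R,
\]
and let $\iota(\theta)$ be its positive index. The second expression shows that $M$
is self-adjoint for the non degenerate form $\la\eta,B^{-1}\eta\ra$ on $R$. Let
$(p_k,q_k)$ be the signature of this form on the eigenspace for $2\cos(\pi k/n)$.
The multiplicity of this eigenvalue on $R$ is $p_k+q_k$, and we have
\begin{equation}\label{eq:jumps}
\iota(\theta)=\sum_{k>n\theta}p_k+\sum_{k<n\theta}q_k .
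\end{equation}
Define $\iota^\circ$, $p_k^\circ$ and $q_k^\circ$ in the same way after replacing $M$
by the operator $M^\circ$ which acts on each mode by $2\cos\pi\mu$. Then
$p_k^\circ+q_k^\circ$ is the number of regular modes with $m+m'=k$. We also put
\begin{align*}
b(\theta)&=\#\{\mbox{regular modes with }(\lambda-a)/(a-a')\geq0\},\\
e(\theta)&=\#\{\mbox{regular modes with $\theta$ strictly between $m/h$ and $\mu$}\},\\
\bar e(\theta)&=e(\theta)+\#\{\mbox{regular modes with }\mu=\theta\}.
\end{align*}
Since $2\cos\pi\mu$ lies strictly between $a$ and $a'$ for a regular mode, we have
\begin{equation}\label{eq:model}
\iota^\circ=b+e.
\end{equation}

\subsection{The second form}
The form $\fh_\theta$ does not restrict well to $W''$. We therefore introduce
\[
\fg_\theta(w)=\la w,Yw\ra+\la w,P'P^{-1}w\ra,\qquad w\in P(W),
\]
where $P$ is inverted on its image. Let $s(\theta)$ be the negative index of
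$\fg_\theta$, and let $\bar s(\theta)$ be the sum of $s(\theta)$ and the nullity of
$\fg_\theta$. Put $Z_\theta=W\cap\ker P\cap\ker B$. This space is spanned by the non
regular modes with $\mu=\theta$. So it vanishes unless $n\theta\in K$.

\begin{lemma}\label{lemma:forms}
For each $\theta\in[0,1]$, we have
\begin{itemize}
\item[a)] $\iota(\theta)\geq b(\theta)+s(\theta)$, with equality if $Z_\theta=0$;
\item[b)] $\bar s(\theta)-s(\theta)\geq\dim\ker\bigl((\lambda-M)|_W\bigr)-\dim Z_\theta$;
\item[c)] $s(\theta)\geq\bar s''(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We compute in two ways the positive index of the form
\[
\la\eta,B^{-1}P\eta\ra+2\la\eta,w\ra-\la w,(1+Y)w\ra
\]
on $R\oplus W$. The substitution $w=(1-f)\eta+w_1$ turns it into
$\fh_\theta(\eta)-\la w_1,(1+Y)w_1\ra$. So the index is $\iota(\theta)$.

On the other hand, let $R_0=R\cap\ker P$ and $R_1=R\cap P(W)$. Extend $P^{-1}$ by zero
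on $\ker P$, and write $\eta=\eta_0+\eta_1-BP^{-1}w$ with $\eta_j\in R_j$. The form becomes
\[
\la\eta_1,B^{-1}P\eta_1\ra+2\la\eta_0,w\ra-\tilde\fg(w),\qquad
\tilde\fg(w)=\la w,(1+Y+BP^{-1})w\ra .
\]
The subspace $R_0$ is totally isotropic and meets the radical trivially. So the
positive index is the sum of three terms: the positive index of $B^{-1}P$ on $R_1$,
the dimension of $R_0$, and the negative index of $\tilde\fg$ on the orthogonal
complement of $R_0$ in $W$. The first two add up to $b(\theta)$. The complement is
$P(W)\oplus Z_\theta$. As $P'=P+B$, the form $\tilde\fg$ restricts to $\fg_\theta$ on
$P(W)$. This proves a).

b) The adjoint of $\lambda-M$ is $(1-f)(YP+P')$. Let $\delta\in W$ lie in its kernel.
Then $w=P\delta$ lies in the radical of $\fg_\theta$, because $Yw+P'P^{-1}w$ differs
from $(YP+P')\delta=0$ by an element of $\ker P$. If $P\delta=0$, then also
$P'\delta=0$, so that $\delta\in Z_\theta$.

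c) The operator $P$ acts on the first tensor factor, and $A''$ is a principal
submatrix of $A'$. Hence, for $0\neq w\in P(W'')$, we have
\[
\fg_\theta(w)-\fg''_\theta(w)=\la w,(Y-Y'')w\ra<0
\]
by Lemma~\ref{lemma:comparison}. Thus $\fg_\theta$ is negative definite on each subspace
where $\fg''_\theta\leq0$.
\end{proof}

\section{The sum rule}
\label{s:sum-rule}

\begin{proposition}\label{prop:sum}
With $k$ running through the elements of $K$ such that $-n<k\leq n$, we have
\[
\sum_k\iota(|k|/n)=\sum_k\iota^\circ(|k|/n).
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{A locally constant index}
Let $\cs$ be the space of sequences $\eta:\Z\to R$ satisfying \eqref{eq:bc}. Let
$(f(t))$ be an $L$-periodic sequence of diagonal matrices commuting with $\nu$ and
$\sigma$. Define $M(t)$ as in \eqref{eq:lin} and consider the form
\begin{equation}\label{eq:big-form}
\sum_{t=0}^{L-1}\bigl\la\eta(t),B^{-1}\bigl(\eta(t+1)+\eta(t-1)-M(t)\eta(t)\bigr)\bigr\ra
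\end{equation}
on $\cs$. It is symmetric, and its radical consists of the solutions of \eqref{eq:lin}
lying in $\cs$. Call the sequence $(f(t))$ {\em periodic of full nullity} if all
solutions of \eqref{eq:lin} with values in $R$ lie in $\cs$. Such sequences form a closed
set. On this set, the form has constant nullity $2\dim R$, so that its positive index is
locally constant.

The solutions of \eqref{eq:Y} which are invariant under $\nu$ and $\sigma$ form a
connected family, parametrized by invariant initial data. They are $L$-periodic by
\eqref{eq:half}, since $\nu'\in\{1,\sigma\}$ when $d=2$. By \eqref{eq:half-lin}, their
sequences $(f(t))$ have full nullity. Thus {\em the positive index of \eqref{eq:big-form}
is the same for all these sequences and for all their limits}.

For the constant solution, we decompose the complexification of $\cs$ into the sequences
$\exp(\pi\sqrt{-1}\,kt/n)\,\eta$, where $k\in K$ and $-n<k\leq n$. This shows that the
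index is the left hand side of the sum rule. In the same way, the right hand side is the
positive index of \eqref{eq:big-form} with $M(t)$ replaced by $M^\circ$.

\subsection{A tropical limit}
Put $[x]_+=\max(x,0)$. Define an $n$-periodic sequence $\gamma$ by
\[
\gamma(t)=\frac{\sin((2t+1)\pi/2h)}{\sin(\pi/2h)}\quad(0\leq t<h),\qquad
\gamma(h+t)=-\frac{\sin((2t+1)\pi/2h')}{\sin(\pi/2h')}\quad(0\leq t<h').
\]
Each formula remains valid one step beyond both ends of its range. It follows that
$x(t)=\gamma(t)\xi$ solves the tropical system
\begin{equation}\label{eq:trop}
x(t+1)+x(t-1)=A\,[x(t)]_+-A'\,[-x(t)]_+ .
\end{equation}
Consider the solution of \eqref{eq:Y} with initial data $\rho x(-1)$ and $\rho x(0)$. It is
invariant under $\nu$ and $\sigma$. Since $u(y)-[y]_+$ is bounded, we have
$y(t)=\rho x(t)+O(1)$ for each $t$ as $\rho\to\infty$. In the limit, we therefore have
\[
M(t)=A\quad(0\leq t<h),\qquad M(t)=A'\quad(h\leq t<n),
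\]
extended with period $n$.

\subsection{Reduction to a single mode}
For this limit, and also for $M^\circ$, the form \eqref{eq:big-form} is an orthogonal sum
over the regular modes of forms $(a-a')^{-1}J_\kappa$, where
\[
J_\kappa(\eta)=\sum_{t=0}^{L-1}\eta(t)\bigl(\eta(t+1)+\eta(t-1)-\kappa(t)\eta(t)\bigr)
\]
is defined on the scalar sequences satisfying \eqref{eq:bc}. In the first case, $\kappa$
equals $a$ for $h$ steps and $a'$ for the next $h'$ steps. In the second case, $\kappa$ is
the constant $2\cos\pi\mu$. Both forms have a radical of dimension $2$. So it suffices to
show that they have the same positive index.

The radical contains a sequence with $\eta(0)\neq0$. Hence the index does not change on
restriction to the subspace $\eta(0)=0$. There, the matrix of $-J_\kappa$ is tridiagonal.
Its leading principal minors are $\omega(2),\ldots,\omega(L)$, where $\omega$ is the solution of
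\[
\omega(t+1)+\omega(t-1)=\kappa(t)\omega(t),\qquad\omega(0)=0,\quad\omega(1)=1.
\]
We have $\omega(L)=0$. By Jacobi's rule, the positive index of $J_\kappa$ is the number of
sign changes in $\omega(1),\ldots,\omega(L-1)$, zeros being omitted.

For constant $\kappa$, the sequence $\omega(t)$ is proportional to $\sin(\pi(m+m')t/n)$, so
there are $(m+m')L/n-1$ sign changes. In the other case, $\omega(t)$ is proportional to
$\sin(\pi mt/h)$ for $0\leq t\leq h$, and $\omega(h+t)$ is proportional to $\sin(\pi m't/h')$
for $0\leq t\leq h'$. The pattern repeats, up to sign, if $L=2n$. These pieces contain $m-1$
and $m'-1$ sign changes, and there is one more at each junction. The total is again
$(m+m')L/n-1$. This proves Proposition~\ref{prop:sum}.

\section{The classical series}
\label{s:classical}

The next lemma is the reason why no information is lost in passing from $\Delta''$ to $\Delta'$.

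\begin{lemma}\label{lemma:count}
Let $\theta\in[0,1]$ be of the form $k/n$ or $k/(n-d)$ with $k\in K$. Then
$e(\theta)\leq\bar e''(\theta)$.
\end{lemma}

\begin{proof}
Notice that $n-d=h+h''\geq h$ and that $k/n\leq\theta\leq k/(n-d)$. To each mode $(m,m')$
counted by $e(\theta)$, we assign a mode $(m,m'')$ of $W''$.

Suppose that $m/h<\theta<(m+m')/n$. Then $k<m+m'$. As these integers are congruent modulo $d$,
we obtain
\[
m<(n-d)\theta\leq k\leq m+m'-d.
\]
In particular, $m'>d$. Put $m''=m'-d$, or $m''=m'-1$ in a fork block. By the list in
section~\ref{ss:blocks}, this is an exponent of $W''$, and we have
$m/h<\theta\leq(m+m'')/(n-d)$.

Suppose that $(m+m')/n<\theta<m/h$. If $\theta=k/n$, then $m+m'\leq k-d\leq(n-d)\theta$. If
$\theta=k/(n-d)$, then $m+m'<k+d\theta\leq k+d$, so that $m+m'\leq k=(n-d)\theta$. In both cases,
\[
m'\leq h''\theta+(h\theta-m)<h''.
\]
Put $m''=m'$, or $m''=m'-1$ in a fork block. Again, this is an exponent of $W''$, and we have
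$(m+m'')/(n-d)\leq\theta<m/h$.

In either case, the mode $(m,m'')$ is regular and is counted by $\bar e''(\theta)$. For a given
$m$, only one of the two cases can occur. So the assignment is injective.
\end{proof}

\begin{proposition}\label{prop:induction}
For each block $W$,
\begin{itemize}
\item[a)] the eigenvalues of $M$ on $W$ are the numbers $2\cos(\pi(m+m')/n)$, where $(m,m')$ runs
through the modes of $W$;
\item[b)] we have $\bar s(\theta)\geq\bar e(\theta)$ for all $\theta\in[0,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the rank of $\Delta'$ within its series. Assertion b) holds for $W''$,
trivially so if $W''=0$. For each $\theta$ as in Lemma~\ref{lemma:count}, that lemma and
Lemma~\ref{lemma:forms}~c) yield
\begin{equation}\label{eq:chain}
s(\theta)\geq\bar s''(\theta)\geq\bar e''(\theta)\geq e(\theta).
\end{equation}
By Lemma~\ref{lemma:forms}~a) and \eqref{eq:model}, it follows that
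$\iota(\theta)\geq\iota^\circ(\theta)$ for these $\theta$. We apply this to the frequencies $k/n$.
The sum rule then forces
\begin{equation}\label{eq:equal}
\iota(k/n)=\iota^\circ(k/n)\qquad\mbox{for }k\in K,\ 0\leq k\leq n.
\end{equation}

Now remove from $[0,1]$ the points $k/n$ with $k\in K$ and $0<k<n$. By \eqref{eq:jumps}, the
functions $\iota$ and $\iota^\circ$ are constant on each remaining interval. We claim that
$\iota\geq\iota^\circ$ there. For the intervals containing $0$ or $1$, this holds because
$\iota\geq b$ and $e(0)=e(1)=0$. Every other interval has the form $(k/n,(k+d)/n)$ with $0<k<n-d$.
It contains the point $k/(n-d)$, where we already know the inequality.

By \eqref{eq:jumps}, the value of $\iota$ just to the left of $k/n$ is $\iota(k/n)+p_k$, and its value
just to the right is $\iota(k/n)+q_k$. The same holds for $\iota^\circ$. Together with
\eqref{eq:equal}, the claim gives
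\[
p_k\geq p_k^\circ,\qquad q_k\geq q_k^\circ
\]
for all $k$. But the sums of the $p_k+q_k$ and of the $p_k^\circ+q_k^\circ$ both equal $\dim R$. So all
these inequalities are equalities. This proves a), and it shows that $\iota=\iota^\circ$.

If $n\theta\notin K$, then $Z_\theta=0$ and therefore
$s(\theta)=\iota(\theta)-b(\theta)=e(\theta)=\bar e(\theta)$. If $n\theta\in K$, then
$s(\theta)\geq e(\theta)$ by \eqref{eq:chain}. Moreover, by a) and Lemma~\ref{lemma:forms}~b), the difference
$\bar s(\theta)-s(\theta)$ is at least the number of regular modes with $\mu=\theta$. This proves b).
\end{proof}

We sum over the blocks, apply Lemma~\ref{lemma:M} and use the symmetry between $\Delta$ and $\Delta'$. This
proves part b) of the theorem whenever one of the diagrams is of type $A$, $B$, $C$ or $D$.

\section{The exceptional diagrams}
\label{s:exceptional}

\subsection{The diagram $G_2$}
The constant solution for $(\Delta,D_4)$ is invariant under the symmetric group $S_3$ permuting the three
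outer vertices of $D_4$. It folds to the constant solution for $(\Delta,G_2)$, whose matrix $M$ is the
restriction of that for $(\Delta,D_4)$ to the $S_3$-invariant vectors.

A complement to the invariant vectors is $\R^I\ten H$, where $H$ is the plane of vectors supported on the
outer vertices with coordinate sum zero. We have $A'H=0$. So $M$ acts on $\R^I\ten H$ as $Af_0\ten 1$, where
$f_0$ is the restriction of $f$ to any outer vertex. The fork blocks form one of these two copies of $Af_0$.
By Proposition~\ref{prop:induction}, each copy accounts for the exponents $m_i+3$. Since the exponents of
$D_4$ are $1,3,3,5$, those of $(\Delta,G_2)$ are the $m_i+1$ and the $m_i+5$. This completes the proof of
part b).

\subsection{A tropical solution of short period}\label{ss:short}
We turn to part c). In view of b), we may assume that $h,h'>2$. Put $g=\gcd(h,h')$ and $p=n/g$. For
$(s,s')\in\Z^2$, define
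\[
\psi(s,s')=h's+hs'+\tfrac12 .
\]
The {\em representative} of a site $(i,i',t)$ is the unique pair $(s,s')$ such that
\[
s-s'=t,\qquad s'\equiv c'(i')\pmod 2,\qquad|\psi(s,s')|<n.
\]
Call an even site {\em positive} if its representative satisfies $|\psi|<h$, and {\em negative} otherwise.
Let $f(t)$ have the entry $1$ at the positive sites and $0$ at the negative ones. The translation by
$(2h/g,-2h'/g)$ preserves $\psi$ and shifts $t$ by $2p$. So $f(t)$ has period $2p$.

Let $(i,i',t)$ be an even site with representative $(s,s')$. Its neighbours $(j,i',t)$ have the same
representative. Its neighbours $(i,j',t)$ have a representative $(\tilde s,\tilde s')=(s,s')\pm(1,1)$, with
$|\tilde\psi|=n-|\psi|$. The sites $(i,i',t\pm1)$ are represented by $(s\pm1,s')$ if the site is positive, and
by $(\tilde s,\tilde s'\mp1)$ if it is negative.

Let $\cp$ be the space of families $w_i(s)$, defined for $s\not\equiv c(i)$, which satisfy
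$w(s+1)+w(s-1)=Aw(s)$. Define $\cp'$ similarly with $A'$ and $s'\equiv c'(i')$. As in Lemma~\ref{lemma:M}, the
shift by $2$ has the eigenvalues $\exp(2\pi\sqrt{-1}\,m_i/h)$ on $\cp$, and correspondingly on $\cp'$. Evaluating an
element of $\cp\ten\cp'$ at the representatives of the odd sites, we obtain a family $\delta$. By the preceding
paragraph, it satisfies
\begin{equation}\label{eq:adjoint}
\delta(t+1)+\delta(t-1)=\bigl(f(t)A+(1-f(t))A'\bigr)\delta(t).
\end{equation}
An element of $\cp\ten\cp'$ is determined by its values on the square $\{0,1\}\times\{-1,0\}$, on which $|\psi|<n$.
So evaluation is injective. By comparing dimensions, we see that it identifies $\cp\ten\cp'$ with the space of
solutions of \eqref{eq:adjoint}. Consequently, the shift of $t$ by $2p$ acts on this space with the eigenvalues
$\exp(2\pi\sqrt{-1}\,(m_i-m'_j)/g)$.

Equation \eqref{eq:adjoint} is adjoint to the even part of \eqref{eq:lin} for the present $f(t)$: the pairing
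$\la\delta(t),\eta(t+1)\ra-\la\delta(t+1),\eta(t)\ra$ is perfect and independent of $t$. The exponents are stable
under $m\mapsto h-m$. Hence the monodromy $\Lambda$ of this even part over $2p$ steps has the eigenvalues
\begin{equation}\label{eq:Lambda}
\exp\bigl(2\pi\sqrt{-1}\,(m_i+m'_j)/g\bigr).
\end{equation}

Now take the solution $\delta_v(t)=\xi_v\cos(\pi\psi/hh')$, which comes from $\cp\ten\cp'$ and has period $2p$. Put
$x=(A-A')\delta$. At an even site, we have
\[
x_v(t)=2\xi_v\Bigl(\cos\frac{\pi}{h}\cos\frac{\pi|\psi|}{hh'}
-\cos\frac{\pi}{h'}\cos\frac{\pi(n-|\psi|)}{hh'}\Bigr).
\]
Since $n<hh'$, this is a strictly decreasing function of $|\psi|\in[0,n]$, and it vanishes at $|\psi|=h$. Thus $x>0$
at the positive sites and $x<0$ at the negative ones. So \eqref{eq:adjoint} reads
\[
\delta(t+1)+\delta(t-1)=A'\delta(t)+[x(t)]_+=A\delta(t)+[-x(t)]_+ .
\]
Applying $A$ to the first expression and $A'$ to the second, we find that $x$ solves the tropical system
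\eqref{eq:trop}.

\subsection{The congruence}
We identify $x$ with its initial data in $\R^N=\cy$, so that $\Lambda x=x$. No value of $x$ is zero, and the function
$u(y)-[y]_+$ tends to zero together with its derivative as $|y|\to\infty$. Hence, for $0\leq j\leq g$, the difference
$\phi^{jp}-\Lambda^j$ tends to zero in the $C^1$-norm on the unit ball around $\rho x$ as $\rho\to\infty$. In
particular, $\Lambda^g=1$. The map
\[
\chi=\frac1g\sum_{j=0}^{g-1}\Lambda^{-j}\phi^{jp}
\]
satisfies $\chi\phi^p=\Lambda\chi$ and is $C^1$-close to the identity on this ball. For large $\rho$, it is therefore
injective on the ball, and it takes the value $\rho x$ at a point $z$ with $z-\rho x\to0$. The point $\phi^p(z)$ also lies
in the ball and has the same image under $\chi$. Thus $\phi^p(z)=z$, and $d\chi_z$ conjugates $d(\phi^p)_z$ into $\Lambda$.

By part a), the derivative of $\phi^p$ at any of its fixed points has the eigenvalues $\exp(2\pi\sqrt{-1}\,k_l/g)$.
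Comparison with \eqref{eq:Lambda} proves part c), and the proof of Theorem~\ref{thm:main} is complete.

\subsection{What remains}
We expect part b) to hold for all pairs. If $\Delta'$ is $E_6$, $E_7$, $E_8$ or $F_4$, deleting a vertex lowers the
Coxeter number by at least $4$, whereas half-periodicity only controls the exponents modulo $2$. So the argument of
Lemma~\ref{lemma:count} no longer applies. By Lemma~\ref{lemma:M}, the remaining question concerns the eigenvalues of ten
matrices of size at most $64$. We have not computed them.

\end{document}
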